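\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{npar}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1}\ }{\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
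\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\tD}{\widetilde D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\Dco}{\mathrm D^{\mathrm{co}}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Dfg}{\mathrm D^{\mathrm b}_{\mathrm{fg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Monadic localization for Lie super-algebras\\ and the self-commuting cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

For a reductive group $G$, the localization theorem of Beilinson and Bernstein \cite{BB} and its singular versions (\cite{BMR}, \cite{BK}) describe $\g$-modules one central character at a time. Ben-Zvi and Nadler \cite{BN} treat all central characters together. The functor $\Gamma$ of global sections of monodromic $D$-modules on $G/B$ has a right adjoint $R$, and $R$ is monadic: it identifies the derived category of $U\g$-modules with the category of modules over the Weyl monad $W=R\Gamma$.

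For super-groups, Penkov localized generic representations \cite{Pe2}. He also showed that $D$-modules do not see the odd directions of a super-manifold (\cite{Pe1}, see \cite{Da} for a recent treatment), so in general much of the odd structure of $\g$ has to be carried by the monad. Pimenov \cite{Pi} constructed $R$ on the coderived category $\Dco(U\g)$. His main theorem says that for $\gl(m,n)$ this functor is \emph{ind-monadic}: $\Dco(U\g)$ is the ind-completion of a certain full subcategory of $W$-modules. He expected the same in other types. To our knowledge this is the strongest result so far that covers all weights. It does not identify the category of all $W$-modules, and it leaves open whether $R$ is monadic.

We answer both questions. Let $\cC=\{x\in\g_1 : [x,x]=0\}$ be the self-commuting cone. Every object of $\Dco(U\g)$ has a support in $\cC$, and a Borel subgroup $B$ determines the closed subset $Z_B=G_0\cdot(\bb\cap\cC)$. Our main result (\ref{thm_main}) is an equivalence
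$$
W\Mod\ \simeq\ \{M\in\Dco(U\g) : \supp M\subset Z_B\}
$$
for $\gl(m,n)$, for all basic classical Lie super-algebras and for $\mathfrak q(n)$. Thus $R$ is monadic exactly when $Z_B=\cC$, and we list the Borel subgroups with this property (\ref{thm_borels}).
\begin{itemize}
\item For $\gl(m,n)$ the condition is that the super-dimension of every member of the flag lies between $0$ and $m-n$. Such flags exist if and only if $m\ne n$. For $m=n$ one needs two flag varieties, and two suffice.
\item For $\osp(m,2n)$ every Borel subgroup qualifies, apart from an explicit exception when $m$ is even and $m\le 2n$.
\item For $\mathfrak q(n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$ every Borel subgroup qualifies.
\end{itemize}
We also prove that for \emph{every} connected quasi-reductive super-group and every Borel subgroup, $R$ is monadic on bounded below derived categories (\ref{thm_plus}). This gives ind-monadicity in all types. For the periplectic series we obtain only this theorem and the necessity of the condition $Z_B=\cC$. We do not compute the monad $W$ itself.

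Our supports are built from the functors of Duflo and Serganova (\cite{DS}, \cite{GHSS}); see \cite{CS} for these functors on category $\cO$ and \cite{DK} for the relation of supports to finite projective dimension. The main theorem is modelled on the singular support theory of Arinkin and Gaitsgory \cite{AG}. The proof borrows Neeman's Noetherian induction over residue fields \cite{Ne1}, and the use of the Springer sheaf to invert the horocycle transform (\cite{MV}, \cite{BGO}). The new step is to apply the latter to a semisimple subgroup of $G_0$ adapted to a point $x\in\cC$, and to show that the remaining directions of averaging have no effect on the Duflo--Serganova complex at $x$. The proofs do not rely on the results of \cite{Pi}.

\medskip\noindent\textbf{Outline of the paper.}
In the first section we define supports in the coderived category, show that they detect zero objects, and prove three lemmas on averaging over unipotent groups. In the second section we use these lemmas to find the kernel of localization, deduce the monadicity theorems, and classify the Borel subgroups for which $R$ is monadic. We end with an explicit nonzero object killed by localization for $\gl(1,1)$.

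\section{Supports and averaging}

\subsection{Notations and setting}

The ground field $k$ is algebraically closed of characteristic $0$. For an extension $\kappa$ of $k$ we write $M_\kappa=M\otimes\kappa$. Lie super-algebras $\g=\g_0\oplus\g_1$ are finite-dimensional, and $G_0$ is the group underlying a super-group $G$. Modules are $\Z/2$-graded; the $\Z$-graded setting of \cite{Pi} is treated in \ref{rem_graded}. Signs follow the Koszul rule for the sum of parity and cohomological degree. All subcategories are closed under change of parity, and $\Hom^\bullet$ is the sum of $\Hom$ spaces over all shifts of degree and parity.

\begin{npar}{Coderived categories.}\label{par_co}
Let $\mathcal A$ be the category of modules over a Noetherian super-algebra, or of quasi-coherent modules over a Noetherian quasi-coherent sheaf of algebras on a super-variety. Coacyclic complexes form the smallest triangulated subcategory of the homotopy category that contains totalizations of short exact sequences of complexes and is closed under direct sums. The quotient is $\Dco(\mathcal A)$, which we regard as a dg-category. Exact dg-functors commuting with direct sums descend to it, and so do adjunctions between them. We use the following facts (\cite{Po}, \cite{EP}, \cite{Kr}).
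\begin{enumerate}[a)]
\item A complex $M$ is coacyclic if and only if the complex $\Hom(M,I)$ is acyclic for every complex of injectives $I$. The category $\Dco(\mathcal A)$ is equivalent to the homotopy category of complexes of injectives.
\item Bounded below acyclic complexes are coacyclic, and $\D^+(\mathcal A)$ is a full subcategory of $\Dco(\mathcal A)$. There are no nonzero maps from an acyclic complex to an object of $\D^+(\mathcal A)$.
\item The category $\Dco(\mathcal A)$ is compactly generated. Its compact objects form the bounded derived category $\Dfg(\mathcal A)$ of Noetherian objects.
\end{enumerate}
By (a), the union of a continuous well-ordered chain of complexes, starting at $0$ and with coacyclic successive quotients, is coacyclic. Indeed, $\Hom(-,I)$ turns the chain into a continuous tower of surjections with acyclic kernels.
\end{npar}

\begin{lemma}\label{lem_baer}
Let $I$ be a complex of injectives in a locally Noetherian Grothendieck category. If $H^i\Hom(L,I)=0$ for all Noetherian $L$ and all $i<a$, then $I$ is homotopy equivalent to a bounded below complex. If this holds for all $i$, then $I$ is contractible.
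\end{lemma}
\begin{proof}
Let $Z^i\subset I^i$ be the cycles. The vanishing in degree $i$ says that every map $L\to Z^i$ lifts to $I^{i-1}$. Hence $0\to Z^{i-1}\to I^{i-1}\to Z^i\to0$ is exact and $\mathrm{Ext}^1(L,Z^{i-1})=0$. By Baer's criterion $Z^{i-1}$ is injective, so the sequence splits.
\end{proof}

\subsection{Supports in the coderived category}

Let $\g$ be any Lie super-algebra, $\cC\subset\g_1$ its self-commuting cone, and $M$ a complex of $\g$-modules. Let $u$ be a variable of cohomological degree $1$ and odd parity, so that it is central. For $x\in\cC(\kappa)$ put
$$
\DS_x(M)=\bigl(M_\kappa[u^{\pm1}],\ d_M+ux\bigr).
$$
This is an exact dg-functor to complexes of vector spaces and it commutes with direct sums, so it is defined on $\Dco(U\g)$. For a single module its cohomology is a periodic version of the Duflo--Serganova functor $\ker x/\im x$. Whether $\DS_x(M)$ is acyclic depends only on the point of the scheme $\cC$ under $x$.

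\begin{definition}
The \emph{support} $\supp M$ is the set of points $x$ of the scheme $\cC$, closed or not, for which $\DS_x(M)$ is not acyclic. For $Z\subset\cC$, the localizing subcategory of objects with support in $Z$ is denoted by $\Dco_Z(U\g)$.
\end{definition}

Note that $0\notin\supp M$ if and only if $M$ is acyclic, and that the trivial module has support $\cC$.

\begin{proposition}\label{prop_detect}
If $\supp M$ is empty, then $M=0$ in $\Dco(U\g)$.
\end{proposition}
\begin{proof}
Let $A=\Sym(\g^*[-1])$ be the cochain algebra of $\g$. It is Noetherian. For a dg $A$-module $F$, let $\Psi(F)$ be the complex of left $U\g$-modules $U\g\otimes F$, with differential twisted by the canonical element of $\g\otimes\g^*[-1]$ acting on $U\g$ from the right. Call $F$ \emph{null} if $M\otimes\Psi(F)$ is coacyclic. Null modules satisfy two out of three in short exact sequences, and are closed under the transfinite extensions of \ref{par_co}.

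The complex $\Psi(A)$ is bounded below and has one-dimensional cohomology: for the PBW filtration, its associated graded is the product of the Koszul complexes $\Sym\g_0\otimes\Lambda\g_0^*$ and $\Lambda\g_1\otimes\Sym\g_1^*$. So in $\Dco(U\g)$ it is a shift of a one-dimensional module. It is therefore enough to show that $A$ is null. We show that all finitely generated dg-modules are null.

\emph{Reduction to the cone.} Let $\eta_1,\dots,\eta_s$ be a basis of $\g_0^*\subset A^1$ and put $f_i=d\eta_i$. Multiplication by the central cocycle $f_i$ is null-homotopic on every dg-module $F$. If its kernel and cokernel are null, it is also invertible on $M\otimes\Psi(F)$, and so $F$ is null. By induction on $i$ it suffices to treat finitely generated $F$ killed by all the $f_i$. The dg-ideal $J=(\eta_i,f_i)$ acts nilpotently on such $F$, so we may assume $JF=0$. Now $A/J=k[\cC]$ has zero differential. Passing to $\ker d$ and $\im d$ and taking prime filtrations, we reduce to $F=k[\cC]/P$ for a homogeneous prime $P$. By Noetherian induction we may assume that $k[\cC]/P'$ is null for all homogeneous ideals $P'\supsetneq P$.

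\emph{The vertex.} If $F=k$, then $M\otimes\Psi(F)=M\otimes U\g$ is induced from the complex of vector spaces underlying $M$. That complex is contractible because $0\notin\supp M$.

\emph{Other points.} Otherwise the graded field of fractions of $F$ is $\kappa[u^{\pm1}]$ for some field $\kappa$, and the map $A\to\kappa[u^{\pm1}]$ is evaluation at $ux$ for a nonzero $x\in\cC(\kappa)$. The quotient $\kappa[u^{\pm1}]/F$ is a transfinite extension of shifts of modules $k[\cC]/P'$ with $P'\supsetneq P$, so it is null. It remains to show that $\kappa[u^{\pm1}]$ is null. Put $\Lambda=\kappa[x]/x^2\subset U\g_\kappa$ and $T=(\Lambda[u^{\pm1}],ux)$. Then
$$
M\otimes\Psi(\kappa[u^{\pm1}])\cong M\otimes(U\g_\kappa\otimes_\Lambda T)\cong U\g_\kappa\otimes_\Lambda Q,\qquad Q=M_\kappa\otimes_\kappa T .
$$
The terms of $Q$ are free over $\Lambda$, so $xQ\cong Q/xQ$ up to parity. Moreover $Q/xQ\cong\DS_x(M)$, with $x$ acting by zero, and this complex is contractible by hypothesis. Hence $Q$ is coacyclic over $\Lambda$, and the induced complex is coacyclic as well.
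\end{proof}

\subsection{Averaging over unipotent groups}

Let $G$ be an affine algebraic super-group and $M$ a complex of $\g$-modules. For a smooth variety $Y$ with a map $g\colon Y\to G_0$, equip $M_Y=\cO_Y\otimes M$ with the flat connection
$$
\nabla=d-dg\,g^{-1},
$$
and let $z\in\g$ act on it by the $\cO_Y$-linear operator $\Ad_g(z)$. These operators are horizontal. So $M_Y$ is a complex of $D_Y\otimes U\g$-modules, and its formation commutes with pullback in $Y$. For a unipotent subgroup $N\subset G_0$ we define the complex of $\g$-modules
$$
\Av_N(M)=\DR(N,M_N)=\Omega^\bullet(N)\otimes M .
$$
This is the standard complex for the derived Zuckerman functor. It descends to $\Dco(U\g)$. The three lemmas below will be applied over algebraically closed extensions of $k$ as well as over $k$.

\begin{lemma}\label{lem_nil}
Let $N$ be an affine algebraic super-group with $N_0$ unipotent, and let $M\in\Dco(U\nn)$ satisfy $\Hom^\bullet(k,M)=0$. Then $\Av_{N_0}(M)=0$ in $\Dco(U\nn)$.
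\end{lemma}
\begin{proof}
We may assume that $M$ is a complex of injectives. Let $M'\subset M$ consist of the vectors killed by a power of $\nn_0$. By PBW and Engel's theorem, $M'$ is the largest part of $M$ that is a union of finite-dimensional $\nn$-modules with trivial composition factors. So $M'$ is a complex of injectives in the category of such unions. For each Noetherian object $L$ of that category, $\Hom(L,M')=\Hom(L,M)$ is acyclic by induction on $\dim L$. By Lemma \ref{lem_baer}, $M'$ is contractible.

Each term $I$ of $M$ is injective over $U\nn_0$. The de Rham complex $\Omega^\bullet(N_0)\otimes I$ computes $H^\bullet(\nn_0,\cO(N_0)\otimes I)$. Since $\cO(N_0)$ is a union of finite-dimensional $\nn_0$-modules $E$, and each $E\otimes I$ is injective, the higher cohomology vanishes. The horizontal sections are the maps $g\mapsto gm$ with $m$ killed by a power of $\nn_0$, and $m\mapsto(g\mapsto gm)$ is $\nn$-linear. We obtain a finite exact sequence of complexes of $\nn$-modules
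$$
0\to M'\to\Omega^0(N_0)\otimes M\to\dots\to\Omega^{\dim N_0}(N_0)\otimes M\to0 .
$$
Hence $\Av_{N_0}(M)\cong M'=0$ in the coderived category.
\end{proof}

\begin{lemma}\label{lem_exact}
Let $x\in\cC(k)$, and let $N',N''\subset N$ be unipotent subgroups of $G_0$ with $\nn=\nn'\oplus\nn''$ as vector spaces and $\nn''\subset[x,\g_1]$. Then $\DS_x\Av_N(M)$ is quasi-isomorphic to $\DS_x\Av_{N'}(M)$.
\end{lemma}
\begin{proof}
Multiplication $N'\times N''\to N$ is an isomorphism of varieties. Indeed, the orbit of $1$ under $N'\times N''$ is free, open by dimension, and closed because the group is unipotent. For $g=hv$ we have $dg\,g^{-1}=dh\,h^{-1}+\Ad_h(dv\,v^{-1})$, and therefore $\Av_N(M)=\Av_{N''}\Av_{N'}(M)$.

Put $Q=\DS_x\Av_{N'}(M)$. Since $[x,[x,\g_1]]=0$, the group $N''$ fixes $x$. So $\nn''$ acts on the complex $Q$, and $\DS_x\Av_N(M)=\Omega^\bullet(N'')\otimes Q$ with differential $d_Q+d-dv\,v^{-1}$. An element $[x,w]\in\nn''$ acts on $Q$ as the commutator of $d_Q$ with $u^{-1}w$, hence by zero on $H(Q)$. The finite filtration by degree of forms thus gives a spectral sequence whose first page is $\Omega^\bullet(N'')\otimes H(Q)$ with the untwisted de Rham differential. As $N''$ is an affine space, the second page is $H(Q)$, in form degree $0$.
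\end{proof}

The last lemma is a form of the argument of \cite{MV} for the horocycle transform.

\begin{lemma}\label{lem_springer}
Let $x\in\cC(k)$ and let $H\subset G_0$ be a connected semisimple subgroup. Suppose that $\DS_x\Av_N(M_\kappa)$ is acyclic for every algebraically closed $\kappa\supset k$ and every maximal unipotent subgroup $N\subset H_\kappa$. Then $\DS_x(M)$ is acyclic.
\end{lemma}
\begin{proof}
Consider $\cF=\DS_x(M_H)$. It is a complex of $D_H$-modules whose terms are free over $\cO_H$, and its fiber at $1$ is $\DS_x(M)$. Let $\mathcal B$ be the flag variety of $H$, and $Y$ the variety of pairs consisting of a Borel subgroup of $H$ and an element of its unipotent radical. Let $p\colon Y\to\mathcal B$ and $\mu\colon Y\to H$ be the projections.

The relative de Rham complex of $\mu^*\cF$ along the affine morphism $p$ is a complex of flat $\cO_{\mathcal B}$-modules. Its geometric fibers are the complexes $\DS_x\Av_N(M_\kappa)$. All of them are acyclic, so the complex is acyclic \cite{Ne1}. Hence $\DR(Y,\mu^*\cF)=0$.

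By the projection formula, $\DR(H,\mu_*\cO_Y\otimes^L_{\cO_H}\cF)=0$, where $\mu_*$ is the direct image of $D$-modules. The formula applies to unbounded complexes, since the functors involved have finite cohomological amplitude. By Springer theory, a shift of the delta module $\delta_1$ is a direct summand of $\mu_*\cO_Y$ \cite{BM}. Finally, $\DR(H,\delta_1\otimes^L\cF)$ is a shift of the fiber of $\cF$ at $1$.
\end{proof}

\section{Representations of quasi-reductive super-groups}

From now on $G$ is connected and quasi-reductive, that is, $G_0$ is reductive. Fix a maximal torus $T\subset G_0$ and a cocharacter $\gamma$ of $T$ that pairs nontrivially with every nonzero weight of $\g$. Let $\bb$ and $\nn$ be the sums of the non-negative and of the positive weight spaces of $\gamma$. The corresponding subgroups $B$ are the Borel subgroups. The quotient $X=G/B$ is a smooth super-scheme with underlying variety $X_0=G_0/B_0$ \cite{MZ}. A point $y\in X_0(\kappa)$ determines conjugates $\nn_y\subset\bb_y\subset\g_\kappa$ of $\nn\subset\bb$.

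\subsection{Localization on the flag variety}

Let $\cU=\cO_X\otimes U\g$ be the smash product, and let $\nn_X\subset\cO_X\otimes\g$ be the equivariant subbundle with fibers $\nn_y$. The sheaf of monodromic differential operators is
$$
\tD=\cU/\cU\nn_X .
$$
For $GL(m,n)$ this is the sheaf $D^T_{\tilde X}$ of \cite{Pi}. It is the enveloping algebra of the Lie algebroid $(\cO_X\otimes\g)/\nn_X$, so it is Noetherian and flat over $\cO_X$.

The \v Cech complex of a finite affine cover defines the continuous functor of global sections $\Gamma\colon\Dco(\tD)\to\Dco(U\g)$. The \emph{localization} functor $R$ is its right adjoint, and $W=R\Gamma$ is the \emph{Weyl monad}.

\begin{lemma}\label{lem_compact}
The functor $\Gamma$ preserves compact objects. The functor $R$ is continuous and sends $\D^+(U\g)$ to $\D^+(\tD)$.
\end{lemma}
\begin{proof}
A coherent $\tD$-module $\cM$ is coherent over $\cU$. For a good filtration, $\mathrm{gr}\,\cM$ is coherent over $\cO_X\otimes\Sym\g$, so it is a finite extension of coherent sheaves on $X_0\times\g_0^*$. As $X_0$ is projective, $H^\bullet(X,\mathrm{gr}\,\cM)$ is finitely generated over $\Sym\g$. It has $\mathrm{gr}\,H^\bullet(X,\cM)$ as a subquotient, so $H^\bullet(X,\cM)$ is finitely generated over $U\g$. Thus $\Gamma$ preserves compact objects, and therefore $R$ is continuous.

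The length of the \v Cech complex does not depend on $\cM$. So for $M\in\D^+(U\g)$ the groups $\Hom(\cM[j],RM)=\Hom(\Gamma\cM[j],M)$ vanish for $j\gg0$, uniformly in $\cM$. Now apply Lemma \ref{lem_baer}.
\end{proof}

\begin{lemma}\label{lem_fiber}
Suppose that $RM=0$. Then for every algebraically closed $\kappa\supset k$ and every $y\in X_0(\kappa)$ we have $\Hom^\bullet(\kappa,M_\kappa)=0$ in $\Dco(U\nn_y)$.
\end{lemma}
\begin{proof}
Choose a $G_0$-linearized ample line bundle $\cO_{X_0}(1)$ and put $A_i=\Gamma(\tD\otimes_{\cO_X}\cO_{X_0}(i))$. By adjunction $\Hom^\bullet(A_i,M)=0$. Since $A_i$ is compact,
$$
\Hom^\bullet_{U\g_\kappa}(A_{i,\kappa},M_\kappa)=\Hom^\bullet_{U\g}(A_i,M)\otimes\kappa=0 .
$$
The sheaves $\cO(i)$ generate the bounded derived category of coherent sheaves on the smooth projective variety $X_{0,\kappa}$ as a thick subcategory. In particular they generate the skyscraper $\kappa_y$. Hence $\Hom^\bullet(V_y,M_\kappa)=0$ for $V_y=\Gamma(\tD_\kappa\otimes_{\cO}\kappa_y)$.

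It remains to see that $V_y=U\g_\kappa\otimes_{U\nn_y}\kappa$, for then the lemma follows by adjunction. We have $\cU_\kappa\otimes_{\cO}\kappa_y=U\g_\kappa$. Moving the functions to the right in a section $\sigma=\sum f_ie_i$ of $\nn_X$ gives $\sigma\otimes1=\sigma(y)+c(\sigma)(y)$, where $c(\sigma)=\sum\pm e_i(f_i)$. The map $c\colon\nn_X\to\cO_X$ is $G_0$-equivariant. It is $\cO_X$-linear because $\nn_X$ acts on $\cO_X$ by zero. Its fiber at $y$ is therefore a functional on $\nn_y$ invariant under a maximal torus of $B_{y,0}$, and such a functional is zero.
\end{proof}

\subsection{The kernel of localization}

Define
$$
Z_B=G_0\cdot(\bb\cap\cC)=\{x\in\cC : x\in\bb_y\text{ for some }y\in X_0\}.
$$
This set is closed because $X_0$ is projective. Its complement consists of those $x$ that act on $X$ by a vector field without zeros. The next proof uses the standard contraction for such a field, see \cite{SS}.

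\begin{proposition}\label{prop_upper}
For every $\cM\in\Dco(\tD)$ we have $\supp\Gamma(\cM)\subset Z_B$.
\end{proposition}
\begin{proof}
Let $x\in\cC(\kappa)$ lie outside $Z_B$, with $\kappa$ algebraically closed, and let $V\subset X_\kappa$ be affine and open. As $x$ has no zeros, there are even functions $f_i$ and odd functions $\theta_i$ on $V$ with $\sum f_i\,x(\theta_i)=1$ modulo nilpotents. For $\theta=\sum f_i\theta_i$ the function $x(\theta)$ is then invertible, and it is killed by $x$. Dividing $\theta$ by it, we get $x(\theta)=1$. Now $u^{-1}\theta$ is a contracting homotopy of $\DS_x(\cM_\kappa(V))$. The \v Cech complex is a finite extension of complexes of sections over affine open sets, so $\DS_x\Gamma(\cM)$ is acyclic.
\end{proof}

For the converse we need some control of the centralizer of $x$.

\begin{definition}
Let $\kappa$ be algebraically closed. A point $x\in\cC(\kappa)$ is \emph{tame} if there are a parabolic subalgebra $\pp\subset\g_{0,\kappa}$ with Levi decomposition $\pp=\fl\oplus\fu$, a decomposition into ideals $[\fl,\fl]=\fs\oplus\fs'\oplus\fr$, and an isomorphism $\phi\colon\fs\to\fs'$, such that
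$$
\fu\subset[x,\g_{1,\kappa}],\qquad \{z+\phi(z):z\in\fs\}\subset[x,\g_{1,\kappa}],\qquad[\fr,x]=0 .
$$
\end{definition}

The point $0$ is always tame: take $\pp=\g_0$ and $\fs=\fs'=0$.

\begin{proposition}\label{prop_lower}
Suppose that $RM=0$. If $x$ is tame and lies in $\nn_y$ for some $y$, then $x\notin\supp M$. In particular $M$ is acyclic.
\end{proposition}
\begin{proof}
Let $H\subset G_{0,\kappa}$ be the connected subgroup with Lie algebra $\fs\oplus\fr$. We check the hypothesis of Lemma \ref{lem_springer} for $H$. Extend scalars to any algebraically closed $\kappa'\supset\kappa$. Let $N'$ be a maximal unipotent subgroup of $H_{\kappa'}$, with Lie algebra $\nn'=\fs^+\oplus\fr^+$. Put
$$
\nn''=\fu\oplus\{z+\phi(z):z\in\fs^+\}.
$$
This is a subalgebra contained in $[x,\g_1]$. The unipotent group with Lie algebra $\nn''\oplus\fr^+$ fixes $x$, so it acts on the nonempty projective variety $\{y : x\in\nn_y\}$. Let $y$ be a fixed point. Then $\nn''\oplus\fr^+\subset\nn_{y,0}$.

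Taking orthogonal complements in $\g_0$ of the inclusion $\fu\subset\nn_{y,0}$ gives $\bb_{y,0}\subset\pp$. So $\nn_{y,0}$ is the sum of $\fu$ and of nilradicals of Borel subalgebras of $\fs$, $\fs'$ and $\fr$. These three nilradicals contain $\fs^+$, $\phi(\fs^+)$ and $\fr^+$ respectively, hence are equal to them. Therefore
$$
\nn_{y,0}=\nn'\oplus\nn''.
$$
By Lemmas \ref{lem_fiber} and \ref{lem_nil}, $\Av_{N_{y,0}}(M_{\kappa'})$ is coacyclic over $\nn_y$. Since $x\in\nn_y$, applying $\DS_x$ to it gives an acyclic complex. By Lemma \ref{lem_exact}, $\DS_x\Av_{N'}(M_{\kappa'})$ is acyclic too. Lemma \ref{lem_springer} now shows that $\DS_x(M)$ is acyclic. The last assertion is the case $x=0$.
\end{proof}

\begin{npar}{The classical list.}\label{par_list}
Consider the connected super-groups
$$
GL(m,n),\quad SL(m,n)\ (m\ne n),\quad PSL(n,n)\ (n\ge2),\quad SOSp(m,2n),\quad Q(n),
$$
with $m,n\ge1$, together with the exceptional ones of types $D(2,1;\alpha)$, $F(4)$ and $G(3)$. For all of them $\bb\cap\cC=\nn\cap\cC$. Indeed $\bb_1=\nn_1$ except for $Q(n)$, where the claim is that a triangular matrix of square zero has zero diagonal.

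In the exceptional cases we use the following facts (\cite{DS}, \cite{GHSS}). The $\g_0$-module $\g_1$ is irreducible, its extremal weights are the isotropic roots, and every nonzero point of $\cC$ is $G_0$-conjugate to an isotropic root vector.
\end{npar}

\begin{lemma}\label{lem_tame}
For the super-groups of \ref{par_list}, every geometric point $x$ of $Z_B$ is tame.
\end{lemma}
\begin{proof}
We may take $\kappa=k$. Consider first the matrix algebras $\g\subset\gl(V)$. An element $z\in\g_0$ that commutes with $x$ and induces zero on $\ker x/\im x$ lies in $[x,\g_1]$. For $\gl(V)$ this is the equality $H(\End V)=\End H(V)$ for the differential $x$, and $\fsl(V)$ has the same odd part. The algebras $\osp$ and $\mathfrak q$ are fixed points of involutions of $\gl(V)$. So they are direct summands of it as modules over themselves, and the claim follows for them as well.

Choose a graded decomposition $V=E\oplus V'\oplus F$ with $E=\im x$ and $E\oplus V'=\ker x$. For $\osp$ we have $\ker x=E^\perp$, and we take $F$ isotropic and $V'=(E\oplus F)^\perp$. For $\mathfrak q(n)$ the element $x$ is an $n\times n$ matrix of square zero, and we decompose $k^n$ in this way instead. Let $\pp=\fl\oplus\fu$ be defined by the weights $1,0,-1$ on $E,V',F$. Every $z\in\fu$ satisfies $zx=xz=0$ and induces zero on $\ker x/\im x$, so $\fu\subset[x,\g_1]$. Let $\fr$ be the ideal of $[\fl,\fl]$ acting on $V'$. It commutes with $x$. The remaining data are as follows.
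\begin{itemize}
\item For $\gl$ and $\fsl$, let $\fs=\fsl(F_0)\oplus\fsl(F_1)$ and $\fs'=\fsl(E_0)\oplus\fsl(E_1)$. For $\mathfrak q$, let $\fs=\fsl(F)$ and $\fs'=\fsl(E)$. In both cases $\phi$ is transport along the isomorphism $x\colon F\to E$.
\item For $\osp$ we have $\fl=\gl(E_0)\oplus\gl(E_1)\oplus\osp(V')_0$. Let $\fs=\fsl(E_0)$ and $\fs'=\fsl(E_1)$, and let $\phi$ be transport along $x\colon E_0^*=F_0\to E_1$. The other component $F_1\to E_0$ of $x$ is adjoint to this one.
\end{itemize}
In each case $z+\phi(z)$ commutes with $x$ and is zero on $V'$, so it lies in $[x,\g_1]$.

For $PSL(n,n)$, a point of $Z_B$ is a nilpotent odd matrix whose square is scalar, hence zero. We take the images of the data just constructed.

In the exceptional cases we may assume that $x\in\g_\beta$ for an isotropic root $\beta$. Let $\fl$ be spanned by the Cartan subalgebra and the even root spaces $\g_\lambda$ with $\langle\beta,\lambda^\vee\rangle=0$, and $\fu$ by those with $\langle\beta,\lambda^\vee\rangle>0$. Since $\beta$ is extremal, $\fu$ and $\fr=[\fl,\fl]$ commute with $x$. For $0\neq w\in\g_{-\beta}$ and $z\in\g_\lambda\subset\fu$ we have $[x,[w,z]]=[[x,w],z]$. This is a nonzero multiple of $z$, because $(\lambda,\beta)\ne0$. So $x$ is tame with $\fs=\fs'=0$.
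\end{proof}

\subsection{Monadicity of localization}

Let $W\Mod$ be the dg-category of $W$-modules in $\Dco(\tD)$, and let
$$
K\colon\Dco(U\g)\to W\Mod
$$
be the comparison functor. The functor $R$ is called \emph{monadic} if $K$ is an equivalence. Let $\cL\subset\Dco(U\g)$ be the localizing subcategory generated by the objects $\Gamma(\cM)$ with $\cM$ coherent. By Lemma \ref{lem_compact} these objects are compact. So the compact objects of $\Dco(U\g)$ lying in $\cL$ form the thick subcategory that they generate \cite{Ne2}.

\begin{proposition}\label{prop_formal}
The functor $K$ restricts to an equivalence $\cL\simeq W\Mod$. Every $M\in\Dco(U\g)$ fits into a triangle
$$
\pi M\to M\to M'
$$
with $\pi M\in\cL$ and $RM'=0$, and $K(\pi M)\cong K(M)$.
\end{proposition}
\begin{proof}
By adjunction, the right orthogonal of $\cL$ is the kernel of $R$. Taking for $\pi$ the right adjoint of the inclusion of $\cL$ gives the triangle. The functor $\Gamma$ takes values in $\cL$. As a functor to $\cL$ it has right adjoint $R|_{\cL}$, and the associated monad is $W$. Since $R|_\cL$ is continuous and conservative, it is monadic by the Barr--Beck--Lurie theorem \cite[4.7.3.5]{Lu}. The last assertion holds because $W\Mod\to\Dco(\tD)$ is conservative.
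\end{proof}

Let $W\Mod^+$ be the full subcategory of $W$-modules whose underlying object lies in $\D^+(\tD)$.

\begin{theorem}\label{thm_plus}
For every connected quasi-reductive super-group $G$ and every Borel subgroup $B$, the comparison functor is an equivalence
$$
K\colon\D^+(U\g)\ \xrightarrow{\ \sim\ }\ W\Mod^+ .
$$
In particular $R$ is ind-monadic: $\Dco(U\g)$ is the ind-completion of the full subcategory of those $Y\in W\Mod^+$ for which $\Hom^\bullet(K(U\g),Y)$ is a finitely generated $U\g$-module.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_compact}, $K$ sends $\D^+(U\g)$ to $W\Mod^+$. By Proposition \ref{prop_lower}, the third term of the triangle in Proposition \ref{prop_formal} is always acyclic. So for $M_2\in\D^+(U\g)$, using \ref{par_co}(b), we have
$$
\Hom(M_1,M_2)=\Hom(\pi M_1,M_2)=\Hom(\pi M_1,\pi M_2)=\Hom(KM_1,KM_2).
$$
This proves full faithfulness. It also shows that $U\g$ is a retract of $\pi(U\g)$. Hence $U\g$ lies in $\cL$, and so in the thick subcategory generated by the $\Gamma(\cM)$ with $\cM$ coherent.

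An object of $W\Mod^+$ has the form $KM$ with $RM\in\D^+(\tD)$. For each coherent $\cM$ we have $\Hom(\Gamma\cM[j],M)=0$ for $j\gg0$. The same then holds for $U\g$ in place of $\Gamma\cM$, so the cohomology of $M$ is bounded below. For $a\ll0$ the cone $C$ of $M\to\tau_{\ge a}M$ is therefore acyclic, and $RC\in\D^+(\tD)$. It suffices to prove that $RC=0$. Consider the statement
$$
(*_j)\qquad\Hom(\Gamma\cM[j],C)=0\ \text{ for all coherent $\tD$-modules }\cM .
$$
It holds for $j\gg0$. We show that $(*_{j+1})$ implies $(*_j)$.

Let $P=U\g\otimes_{U\g_0}k$ and let $E$ be the kernel of $P\to k$. Both are finite-dimensional $G$-modules. The complex $P\otimes\Gamma\cM\cong U\g\otimes_{U\g_0}\Gamma\cM$ is perfect, because $U\g$ is finite over $U\g_0$ and $U\g_0$ has finite global dimension. So it has no nonzero maps to shifts of the acyclic complex $C$, and
$$
\Hom(\Gamma\cM[j],C)\cong\Hom(\Gamma(E\otimes\cM)[j+1],C).
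$$
The $B$-submodules $\nn^iE$ give a finite filtration of $\cO_X\otimes E$ by equivariant subbundles, with $\nn_X$ acting by zero on the quotients. Hence the $\cU$-module $E\otimes\cM$ is a finite extension of coherent $\tD$-modules, and the right side vanishes by $(*_{j+1})$. Thus $(*_j)$ holds for all $j$, which means that $RC=0$.

Finally, $\Hom^\bullet(K(U\g),KM)=H^\bullet(M)$ for $M\in\D^+(U\g)$. So the subcategory in the last assertion is the image of $\Dfg(U\g)$, and \ref{par_co}(c) applies.
\end{proof}

In \cite{Pi} the subcategory to be ind-completed is described by simplicial resolutions. We have used the finiteness condition above instead.

\begin{theorem}\label{thm_main}
Let $G$ be one of the super-groups of \ref{par_list}, and let $B$ be any Borel subgroup.
\begin{enumerate}[a)]
\item The comparison functor restricts to an equivalence
$$
K\colon\Dco_{Z_B}(U\g)\ \xrightarrow{\ \sim\ }\ W\Mod .
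$$
\item For $M\in\Dco(U\g)$, we have $RM=0$ if and only if $\supp M\cap Z_B=\varnothing$.
\item The functor $R$ is monadic if and only if $Z_B=\cC$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop_lower}, paragraph \ref{par_list} and Lemma \ref{lem_tame}, an object killed by $R$ has support disjoint from $Z_B$. By Proposition \ref{prop_upper}, an object of $\cL$ has support in $Z_B$. So for the triangle $\pi M\to M\to M'$ we get
$$
\supp\pi M=\supp M\cap Z_B,\qquad\supp M'=\supp M\setminus Z_B .
$$
Now apply Proposition \ref{prop_detect}. If $\supp M\subset Z_B$, then $M'=0$ and $M\in\cL$. So $\cL=\Dco_{Z_B}(U\g)$, and (a) follows from Proposition \ref{prop_formal}. If $\supp M\cap Z_B=\varnothing$, then $\pi M=0$ and $RM=0$, which gives (b). Finally, $K$ is an equivalence if and only if $\cL=\Dco(U\g)$. Since the trivial module has support $\cC$, this happens exactly when $Z_B=\cC$.
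\end{proof}

Passing to compact objects gives a statement that does not mention coderived categories.

\begin{corollary}
For $G$ as in \ref{par_list}, the thick subcategory of $\Dfg(U\g)$ generated by the derived global sections of coherent $\tD$-modules consists exactly of the complexes with support in $Z_B$. \qed
\end{corollary}

\begin{remark}\label{rem_graded}
\begin{enumerate}[a)]
\item The necessity of $Z_B=\cC$ for monadicity uses only Propositions \ref{prop_upper} and \ref{prop_formal}, so it holds for every quasi-reductive $G$.
\item In \cite{Pi} the parity of $\gl(V)$ is lifted to a $\Z$-grading by a cocharacter of $T$, and all modules are graded. Our results hold in that setting too, with supports computed after forgetting the grading. Use a $T$-stable affine cover to define $\Gamma$. If $A$ is graded and compact, the ungraded $\Hom^\bullet(A,M)$ is the sum of the graded ones over all shifts of the grading. Hence forgetting the grading is conservative, and Proposition \ref{prop_detect} carries over. The objects $A_i$ in the proof of Lemma \ref{lem_fiber} are graded, so the vanishing of the graded localization of $M$ gives $\Hom^\bullet(A_i,M)=0$. This is all that Lemma \ref{lem_fiber} and Proposition \ref{prop_lower} use. The remaining proofs are unchanged.
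\end{enumerate}
\end{remark}

\subsection{Borel subgroups with monadic localization}

A Borel subgroup of $GL(V)$ or $SL(V)$, with $V$ of dimension $(m,n)$, is the stabilizer of the flag given by an ordered homogeneous basis. Let $\sigma_i$ be the number of even vectors minus the number of odd vectors among the first $i$ basis vectors. Thus $\sigma_0=0$ and $\sigma_{m+n}=m-n$.

For $x\in\cC$, let $p$ be the rank of $x\colon V_1\to V_0$ and $q$ the rank of $x\colon V_0\to V_1$. By the normal form of a complex of vector spaces, the $G_0$-orbits in $\cC$ correspond to the pairs $(p,q)$ with $p+q\le\min(m,n)$.

\begin{lemma}\label{lem_ranks}
The set $Z_B$ is defined in $\cC$ by the inequalities $p\le n+\min_i\sigma_i$ and $q\le m-\max_i\sigma_i$.
\end{lemma}
\begin{proof}
If $x$ preserves a subspace of super-dimension $\sigma_i$, then its kernel has dimension at least $-\sigma_i$ on $V_1$ and at least $\sigma_i$ on $V_0$. This gives the inequalities.

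Conversely, suppose that they hold. Let $v_1,\dots,v_m$ and $w_1,\dots,w_n$ be the even and the odd basis vectors, each in their given order. Define $x$ by $w_{n-p+j}\mapsto v_j$ for $1\le j\le p$ and $v_{m-q+j}\mapsto w_j$ for $1\le j\le q$, and by zero on the other basis vectors. Then $x^2=0$, because $p+q\le\min(m,n)$. If $v_j$ came after $w_{n-p+j}$, the initial segment ending at $w_{n-p+j}$ would have $\sigma_i\le p-n-1$, which is excluded. In the same way $w_j$ precedes $v_{m-q+j}$. So $x\in\nn$, and it has ranks $(p,q)$.
\end{proof}

\begin{theorem}\label{thm_borels}
\begin{enumerate}[a)]
\item For $GL(m,n)$ and $SL(m,n)$, the functor $R$ is monadic if and only if all $\sigma_i$ lie between $0$ and $m-n$, inclusive. A Borel subgroup with this property exists if and only if $m\ne n$.
\item For $SOSp(m,2n)$, the functor $R$ fails to be monadic if and only if $m$ is even, $m\le2n$, and $\nn_1=L\otimes V_1$ for a Lagrangian subspace $L\subset V_0$. Here we identify $\g_1=V_0\otimes V_1$.
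\item For $Q(n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$, the functor $R$ is monadic for every Borel subgroup.
\item For $PSL(n,n)$ it is never monadic.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm_main} we have to decide when $\nn$ meets every $G_0$-orbit in $\cC$.

(a) By Lemma \ref{lem_ranks} this happens if and only if both $n+\min\sigma_i$ and $m-\max\sigma_i$ are at least $\min(m,n)$, which is the stated condition. For $m=n$ it fails because $\sigma_1=\pm1$. For $m>n$ it holds for the order $v_1,w_1,\dots,v_n,w_n,v_{n+1},\dots,v_m$. The case $m<n$ is symmetric.

(b) Put $l=\lfloor m/2\rfloor$. A point of $\cC$ is a tensor $\sum_{i=1}^r v_i\otimes w_i$, where the $v_i$ and the $w_i$ are bases of isotropic subspaces of $V_0$ and $V_1$. So $r\le\min(l,n)$. By Witt's theorem the rank $r$ determines the orbit, unless $m=2l$ and $r=l$. In that case there are two orbits, one for each family of Lagrangian subspaces of $V_0$.

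Choose hyperbolic bases $v_{\pm i}$ and $w_{\pm j}$ on which $\gamma$ has weights $\pm a_i$ and $\pm b_j$, with $a_1\ge\dots\ge a_l\ge0$ and $b_1>\dots>b_n>0$; for odd $m$ there is one more vector, of weight $0$. The tensors $\sum_{i\le r}v_i\otimes w_i$ lie in $\nn$. It remains to consider the second orbit of rank $l$ when $m=2l\le2n$. We have $b_1\neq a_l$ by the choice of $\gamma$. If $b_1>a_l$, then $\nn$ contains $v_{-l}\otimes w_1+\sum_{i<l}v_i\otimes w_{i+1}$, which lies in the second orbit. If $b_1<a_l$, then $\nn_1=L\otimes V_1$ with $L=\langle v_1,\dots,v_l\rangle$. A subspace $L\otimes V_1$ with $L$ Lagrangian meets only one of the two orbits.

(c) A matrix of square zero is conjugate to a strictly triangular one, which settles $Q(n)$. In the exceptional cases every nonzero point of $\cC$ is conjugate to an isotropic root vector, and the Weyl group permutes the isotropic roots transitively. Half of these roots are positive.

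(d) An odd matrix with square $1$ is a point of $\cC$. It is not nilpotent, so it does not lie in $Z_B$.
\end{proof}

\begin{corollary}\label{cor_two}
For $GL(n,n)$, let $B^+$ and $B^-$ correspond to the orders $v_1,w_1,\dots,v_n,w_n$ and $w_1,v_1,\dots,w_n,v_n$. Then the functor
$$
(R^+,R^-)\colon\Dco(U\g)\to\Dco(\tD^+)\times\Dco(\tD^-)
$$
is monadic.
\end{corollary}
\begin{proof}
By Lemma \ref{lem_ranks}, $Z_{B^+}$ misses only the orbit $(0,n)$ and $Z_{B^-}$ misses only the orbit $(n,0)$. So their union is $\cC$. By Theorem \ref{thm_main}(b) and Proposition \ref{prop_detect}, the functor is conservative. It is continuous and has the left adjoint $\Gamma^+\oplus\Gamma^-$, so the Barr--Beck--Lurie theorem applies.
\end{proof}

\subsection{Example: $\gl(1,1)$ and $\gl(2,1)$}

\begin{npar}{An object killed by localization.}
Let $\g=\gl(1,1)$, with odd generators $e=E_{12}$ and $f=E_{21}$. The cone $\cC$ is the union of the lines $ke$ and $kf$. For the upper triangular Borel subgroup $Z_B=ke$.

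Consider the complex $M$ whose term in degree $j\in\Z$ has a basis $a_j,b_j$ of parities $j$ and $j+1$. Let $E_{11}=-E_{22}$ act on $a_j$ by $j$ and on $b_j$ by $j-1$, and put
$$
e=0,\qquad fa_j=b_j,\qquad da_j=b_{j+1},\qquad fb_j=db_j=0 .
$$
This complex is acyclic and $e$ acts by zero, so its support does not meet $ke$. For $x=cf$ with $c\ne0$, the differential of $\DS_x(M)$ sends $a_j$ to $b_{j+1}+cu\,b_j$, and its cohomology is free of rank one over $\kappa[u^{\pm1}]$. So $\supp M=kf\setminus\{0\}$. Hence $M$ is nonzero in $\Dco(U\g)$, while $RM=0$ by Theorem \ref{thm_main}. The opposite Borel subgroup detects $M$, as in Corollary \ref{cor_two}.
\end{npar}

\begin{npar}{Dependence on the Borel subgroup.}
For $\gl(2,1)$ the cone is the union of the two planes $q=0$ and $p=0$. There are three conjugacy classes of Borel subgroups. For the orders $v_1,v_2,w_1$ and $w_1,v_1,v_2$, the $W$-modules are the objects supported on the first and on the second plane respectively. For the order $v_1,w_1,v_2$ we have $Z_B=\cC$, and the $W$-modules form the whole coderived category of $U\gl(2,1)$-modules.
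\end{npar}

\end{document}
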